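\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\def\h#1{$^{#1}$H}
\def\he#1{$^{#1}$He}
\def\li#1{$^{#1}$Li}
\def\be#1{$^{#1}$Be}

\begin{document}

\title{Solving the Cosmic Lithium Problem with Neutrons Borrowed from Helium--4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relic decaying about $10^3$ sec after the Big Bang can remove the excess of primordial \li7 and produce the dark matter, but the neutrons it injects raise D/H by 40\% or more. We show that this does not happen if the neutrons come from the two--body breakup of \he4. The combination $n+{\rm D}-{}^3{\rm He}$ is conserved by this breakup and by all fast reactions which follow it. As a result, the nuclear network has an exact solution in which \be7 is destroyed while D and \he3 keep their standard histories. For a boson of mass about 21 MeV and lifetime 440 sec which is absorbed by \he4, a semi--analytic calculation reduces \li7 to 0.27 of its standard value and raises D by 3\%. This corresponds to \li7/H $\approx1.5\times10^{-10}$ and D/H $\approx2.52\times10^{-5}$, both within $1\sigma$ of the observations, with \he4, \li6 and $N_{\rm eff}$ essentially standard. The required absorption rate is about $10^3$ times smaller than in the earlier proposal to borrow neutrons from deuterium, and the decay of the same relic may supply all of the dark matter. The relic is described only at the effective level, and we do not construct a complete particle model.
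\end{abstract}

\maketitle

\section{Introduction}

The dark matter may be the decay product of a heavier, metastable relic. The best studied example is the gravitino, produced by decay of the next--to--lightest supersymmetric particle~\cite{FRT}. Such scenarios may be tested even if the daughter is undetectable, since its recoil makes the dark matter slightly warm~\cite{warm}, and since the parent may still be present during Big Bang nucleosynthesis (BBN).

Standard BBN (SBBN) has one persistent discrepancy. The lithium plateau of metal--poor stars~\cite{spite} gives \li7/H $=(1.45\pm0.25)\times10^{-10}$~\cite{PDG}, against a prediction of $5.53\times10^{-10}$~\cite{PRIMAT,Ovch}. Stellar depletion may be responsible~\cite{stars}, but its size is uncertain. Deuterium is measured to be D/H $=(2.508\pm0.029)\times10^{-5}$~\cite{PDG}, only slightly above the $2.443\times10^{-5}$ predicted with the same rates.

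Most primordial \li7 is made as \be7. Extra neutrons destroy it through \be7$(n,p)$\li7 and \li7$(p,\alpha)$\he4~\cite{neutrons}. Jedamzik, Choi, Roszkowski and Ruiz de Austri~\cite{JCRR} showed that TeV staus decaying into gravitinos at $10^3$ sec may lower \li7/H to $1.5\times10^{-10}$ in this way. The same decays produce lukewarm dark matter, as well as the \li6 then reported in halo stars, at the price of D/H $\gtrsim3.5\times10^{-5}$. The \li6 detections have since given way to upper limits~\cite{Li6}, and such a D/H is now excluded. The difficulty is general~\cite{Coc,Kusakabe}. For all the injection histories studied in Ref.~\cite{Coc}, \li7/H $\le1.9\times10^{-10}$ implies D/H $\ge3.6\times10^{-5}$.

Three ways around it are relevant here. The first uses photons between the breakup thresholds of \be7 and D~\cite{photons}. Its minimal realisations are constrained by supernovae and by spectral distortions of the microwave background~\cite{Ovch}.

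The second overproduces D and removes the excess by later photodisintegration~\cite{PP,Ganguly,Ovch}. In the most recent study, by Ovchynnikov~\cite{Ovch}, the benchmarks with one decaying particle reach \li7/H $=(2.18-2.32)\times10^{-10}$, which is still above the $2\sigma$ range. They have \li6/\li7 $=0.05-0.17$, and D/H fixes their lifetime to a few percent. Populations of Q--balls, with a spread of lifetimes, do reach the $2\sigma$ range.

The third is closest to ours. Goudelis, Pospelov and Pradler~\cite{GPP} proposed that a light boson $X$ is absorbed by \be7 or by D. In the latter case the neutron is only ``borrowed'', since it soon forms a deuteron again. Both targets are rare, so a large rate is needed, $(n_X/n_b)\sigma v\simeq(1-7)\times10^{-31}\,{\rm cm^2}$. Their benchmark and the minimal completions examined in Ref.~\cite{Ovch} are reported there to be excluded by solar data, kaon decays and the decays of $X$.

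In Ref.~\cite{GPP} the mass of $X$ was kept below 20 MeV in order to leave \he4 intact, and helium breakup is usually regarded as harmful. We show that just above threshold the opposite is true. The ideas of borrowing neutrons and of absorbing a relic boson are those of Ref.~\cite{GPP}, and our semi--analytic treatment follows the tradition of Ref.~\cite{analytic}. The use of \he4 as the lender, the sum rule which makes this possible, and the exact solution are new to our knowledge.

\section{Solving the Lithium Problem by Helium Breakup}

Consider a nonrelativistic boson with density $n_X=r\,n_b\,e^{-t/\tau_X}$, where $n_b$ is the baryon density. The thresholds for \he4 $\to$ \h3$+p$, \he3$+n$ and D$+$D are 19.81, 20.58 and 23.85 MeV~\cite{TWH}. For $19.81<m_X/{\rm MeV}<23.85$ the only breakup channels are therefore
\begin{equation}
X+{}^4{\rm He}\to{}^3{\rm H}+p\quad(\mbox{fraction }1-x),\qquad
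X+{}^4{\rm He}\to{}^3{\rm He}+n\quad(\mbox{fraction }x).
\label{channels}
\end{equation}
A triton consumes one deuteron in \h3$(d,n)$\he4, and the neutron so released restores one in $p(n,\gamma)$D. While it is free, the neutron may destroy \be7. We now make this bookkeeping precise.

We need temperatures $T_9\equiv T/10^9\,{\rm K}\le0.65$, where the abundances per baryon of protons and \he4 are constant, $Y_H=0.753$ and $Y_\alpha=0.0617$. For a baryon--to--photon ratio $6.12\times10^{-10}$ one has $\rho\equiv n_b/N_A=2.06\times10^{-5}\,T_9^3\,{\rm mol\,cm^{-3}}$ and $t=177.7\,T_9^{-2}$ sec. A prime denotes
\begin{equation}
\frac1\rho\frac{d}{dt}=-\frac1K\frac{d}{dT_9},\qquad K=7.33\times10^{-3}\,{\rm mol\,sec\,cm^{-3}}.
\end{equation}
Let $n,d,y,h$ be the abundances per baryon of neutrons, D, \h3 and \he3. They obey
\begin{align}
n'&=xS+a_1d^2+k_T\,d\,y-(c+k_3h+\gamma)\,n,\label{n}\\
y'&=(1-x)S+a_2d^2+k_3hn-(k_Td+q)\,y,\label{y}\\
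d'&=cn-2ad^2-wd-k_T\,d\,y-k_h\,d\,h,\label{d}\\
h'&=xS+a_1d^2+wd-k_3hn-k_h\,d\,h.\label{h}
\end{align}
For $s$--wave absorption the source is
\begin{equation}
S=S_0\,e^{-t/\tau_X},\qquad S_0=Y_\alpha\,r\,N_A\,\sigma v .
\label{source}
\end{equation}
All coefficients are rates $N_A\langle\sigma v\rangle$ in ${\rm cm^3\,mol^{-1}\,sec^{-1}}$. Here $k_3$, $k_T$ and $k_h$ belong to \he3$(n,p)$\h3, \h3$(d,n)$\he4 and \he3$(d,p)$\he4. The quantities $c$, $w$ and $q$ are $Y_H$ times the rates of $p(n,\gamma)$, D$(p,\gamma)$ and \h3$(p,\gamma)$. Further, $a_1$ and $a_2$ are half the rates of D$(d,n)$ and D$(d,p)$, $a=a_1+a_2$, and $\gamma=1/(\rho\tau_n)$ with $\tau_n=878.4$ sec.

Photodissociation of D matters only for $T_9\gtrsim0.65$, and the other omitted reactions contribute at the percent level or below. The fragments thermalise in well under a second, long before they react. The 14 MeV neutrons from \h3$(d,n)$\he4 are too soft to break up \he4.

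Taking the combinations (\ref{n})$+$(\ref{d})$-$(\ref{h}) and (\ref{n})$+$(\ref{y}) gives two sum rules,
\begin{align}
Q'&=-\gamma n-2ad^2-2wd,\qquad Q\equiv n+d-h,\label{Q}\\
(n+y)'&=S+ad^2-(c+\gamma)n-qy.\label{M}
\end{align}
Equation~(\ref{M}) shows that the source raises the neutron abundance by about $S/c$, just as free neutrons would. However, the source is absent from Eq.~(\ref{Q}), and so are all the fast reactions. In contrast, an injected neutron adds one unit to $Q$, and breakup into D$+$D, D$+n+p$ or $2n+2p$ adds two. Such an excess is removed only by the slow terms in Eq.~(\ref{Q}), which are freezing out when \be7 forms. This is why hadronic decays overproduce deuterium.

The sum rules lead to an exact solution. Let bars denote the SBBN solution, and allow $S$ and $x$ to depend arbitrarily on time. Then {\it $d=\bar d$ and $h=\bar h$ solve Eqs.~(\ref{n})--(\ref{h}) on a time interval if and only if, for some constant $\nu_0$,}
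\begin{equation}
n-\bar n=\nu\equiv\nu_0e^{-t/\tau_n},\qquad y-\bar y=R\nu,\qquad xS=k_3\bar h\,\nu,\qquad S=\Lambda\nu,
\label{exact}
\end{equation}
{\it where $R=c/(k_T\bar d)$ and $\Lambda=c+R'+(q-\gamma)R$.}

To prove this, note that Eqs.~(\ref{d}), (\ref{h}), (\ref{Q}) and (\ref{M}) are equivalent to the original four. Set $d=\bar d$ and $h=\bar h$ in each, and subtract its SBBN counterpart. Equation~(\ref{Q}) becomes $\nu'=-\gamma\nu$, which is the first relation. Equation~(\ref{d}) becomes $c\nu=k_T\bar d\,(y-\bar y)$, which is the second. Equation~(\ref{h}) becomes the third. Equation~(\ref{M}) becomes $S=(\nu+R\nu)'+(c+\gamma)\nu+qR\nu=\Lambda\nu$, which is the fourth. No expansion in $\nu_0$ is involved. A population of extra neutrons may thus be maintained with no effect on D or \he3.

For the physical source (\ref{source}) with constant $x$, we keep the large changes in $n$ and $y$ and expand only in $\Delta d=d-\bar d$ and $\Delta h=h-\bar h$. Write $n=\bar n+n_1+\Delta n$ and $y=\bar y+y_1+\Delta y$, where
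\begin{align}
n_1'&=xS+k_T\bar d\,y_1-(c+k_3\bar h+\gamma)\,n_1,\label{n1}\\
y_1'&=(1-x)S+k_3\bar h\,n_1-(k_T\bar d+q)\,y_1.\label{y1}
\end{align}
To first order, Eq.~(\ref{M}) then reads $(\Delta n+\Delta y)'=2a\bar d\Delta d-(c+\gamma)\Delta n-q\Delta y$. Neutrons and tritons relax much faster than D, and $q\le0.04\,k_T\bar d$, so that $\Delta n\simeq2a\bar d\,\Delta d/(c+\gamma)$. This is less than $0.04\,\Delta d$ for $T_9\le0.6$, and we drop it from the left--hand side of Eq.~(\ref{Q}). Equations~(\ref{Q}) and (\ref{h}) become
\begin{equation}
(\Delta d-\Delta h)'=F_Q-A\,\Delta d,\qquad \Delta h'=F_h+m\,\Delta d-\mu\,\Delta h,
\label{slow}
\end{equation}
with
\begin{align}
F_Q&=-n_1'-\gamma n_1, & F_h&=xS-k_3\bar h\,n_1,\nonumber\\
A&=4a\bar d+2w+\frac{2a\bar d\,\gamma}{c+\gamma}, &
m&=2a_1\bar d+w-k_h\bar h-\frac{2a\bar d\,k_3\bar h}{c+\gamma},\\
\mu&=k_3(\bar n+n_1)+k_h\bar d.\nonumber
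\end{align}
Both forcing terms vanish on the exact solution (\ref{exact}).

The abundances $b$ of \be7 and $l$ of \li7 are too small to react back on the rest. They satisfy
\begin{equation}
b'=Y_\alpha k_Bh-k_7nb,\qquad l'=Y_\alpha k_Ly+k_7nb-Y_Hk_p\,l,
\end{equation}
where $k_B$, $k_L$, $k_7$ and $k_p$ are the rates of \he3$(\alpha,\gamma)$, \h3$(\alpha,\gamma)$, \be7$(n,p)$ and \li7$(p,\alpha)$. Define $E=K\int_0^{T_9}k_7n\,dT_9$ and $L=KY_H\int_0^{T_9}k_p\,dT_9$. The final lithium abundance, after \be7 has captured an electron, is then
\begin{equation}
\frac{^7{\rm Li}}{\rm H}=\frac{K}{Y_H}\int dT_9\left[Y_\alpha k_B\,h\,e^{-E}+Y_\alpha k_L\,y\,e^{-L}+k_7\,n\,b\,e^{-L}\right].
\label{Li}
\end{equation}
The second term is the cost of the mechanism, since late tritons make \li7 which is no longer burnt.

We require the following of a solution, using the intervals compiled in Ref.~\cite{Ovch}:

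\vskip 0.08in
\noindent (a) $2.450\le10^5\,$D/H $\le2.566$, \he3/H $\le1.45\times10^{-5}$, a helium mass fraction $0.2432\le Y_P\le0.2484$, and an effective neutrino number $2.69\le N_{\rm eff}\le3.161$;

\vskip 0.08in
\noindent (b) $0.95\le10^{10}\,$\li7/H $\le1.95$, the $2\sigma$ range without stellar depletion;

\vskip 0.08in
\noindent (c) \li6/\li7 $<0.006$, the strongest stellar limit.

\section{Results}

We use the rate fits of Ref.~\cite{SKM}, evaluated in Table~\ref{rates}. No BBN code has been run. All results are quadratures in steps of $0.05$ in $T_9$, and the tables allow them to be verified by substitution.

\begin{table}
\caption{Coefficients of the network, in ${\rm cm^3\,mol^{-1}\,sec^{-1}}$. Entries left blank are not needed.}
\label{rates}
\begin{ruledtabular}
\begin{tabular}{lccccccccccc}
$T_9$&0.65&0.60&0.55&0.50&0.45&0.40&0.35&0.30&0.25&0.20&0.15\\ \hline
$c/10^4$&2.09&2.12&2.15&2.18&2.22&2.27&2.32&2.38&2.45&2.53&2.64\\
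$\gamma/10^3$&0.20&0.26&0.33&0.44&0.61&0.86&1.29&2.04&3.53&6.90&16.4\\
$a_1/10^6$&3.88&3.48&3.08&2.69&2.30&1.92&1.55&1.20&0.87&0.57&0.31\\
$a/10^6$&7.32&6.58&5.85&5.12&4.40&3.68&2.99&2.32&1.69&1.11&0.62\\
$w$&140&125&111&96&82&68.5&55.5&43&32&21&12\\
$q$&1015&895&780&668&563&462&369&281&203&132&72\\
$k_3/10^8$&5.33&5.36&5.40&5.44&5.49&5.55&5.62&5.70&5.79&5.90&6.04\\
$k_T/10^8$&5.08&5.03&4.96&4.83&4.66&4.40&4.04&3.56&2.90&2.08&1.20\\
$k_h/10^6$&43.5&36.6&30.0&23.8&18.2&13.3&9.0&5.5&2.9&1.26&0.39\\
$k_7/10^9$&1.85&1.89&1.94&1.98&2.04&2.11&2.19&2.28&2.41&2.58&2.81\\
$k_B$&2.12&1.51&1.04&0.676&0.413&0.231&0.116&0.050&0.0173&0.0042&0.0006\\
$k_L$&&&&&&23.0&15.4&9.46&5.08&2.22&0.68\\
$k_p/10^3$&&&&&&18.1&11.5&6.62&3.31&1.32&0.36
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{The SBBN solution. Abundances and the two integrands of Eq.~(\ref{Li}) are in units of $10^{-6}$. The last two rows give the source required by the exact solution (\ref{exact}).}
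\label{sbbn}
\begin{ruledtabular}
\begin{tabular}{lccccccccccc}
$T_9$&0.65&0.60&0.55&0.50&0.45&0.40&0.35&0.30&0.25&0.20&0.15\\ \hline
$\bar d$&95&60.0&43.7&34.8&29.2&25.6&23.2&21.6&20.5&19.8&19.5\\
$\bar h$&7.6&7.30&6.99&6.84&6.82&6.88&7.00&7.15&7.32&7.48&7.60\\
$\bar n$&4.5&1.27&0.57&0.30&0.177&0.110&0.070&0.045&0.027&0.015&0.006\\
$\bar y$&1.05&0.55&0.35&0.25&0.183&0.143&0.114&0.094&0.080&0.070&0.064\\
$E$&3.05&1.36&0.757&0.457&0.286&0.179&0.109&0.063&0.033&0.014&0.004\\
$e^{-L}$&0&0&0&0&0&0.0002&0.0094&0.110&0.42&0.77&0.95\\
$k_B\bar he^{-E}$&0.76&2.83&3.41&2.93&2.12&1.33&0.73&0.34&0.12&0.03&0\\
$k_L\bar ye^{-L}$&0&0&0&0&0&0.001&0.017&0.098&0.171&0.120&0.041\\ \hline
$\Lambda/10^4$&2.19&2.24&2.28&2.30&2.31&2.30&2.23&2.05&1.45&&\\
$k_3\bar h/\Lambda$&0.185&0.175&0.166&0.162&0.162&0.166&0.176&0.20&0.29&&
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{sbbn} shows the SBBN solution. It is integrated backwards from final values typical of these rates, D/H $=2.55\times10^{-5}$ and \he3/H $=1.02\times10^{-5}$. As an example of a check, $10^6\,Q$ rises from 18.8 at $T_9=0.4$ to 28.3 at $T_9=0.5$. Equation~(\ref{Q}) gives $10^6\,dQ/dT_9=62$, 91 and 141 at the three grid points, and Simpson's rule returns a rise of 9.4.

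The first two terms of Eq.~(\ref{Li}) equal $3.00\times10^{-11}$ times the sums of the corresponding rows, which are 14.6 and 0.45. The third term is confined to $T_9\lesssim0.35$, where $b$ is close to its final value. It is therefore the first term multiplied by $K\int k_7ne^{-L}dT_9=0.032$. Thus
\begin{equation}
10^{10}\,(^7{\rm Li/H})_{\rm SBBN}=4.38+0.14+0.14=4.66 .
\end{equation}
Full network codes give 4.31~\cite{JCRR}, 4.89~\cite{Coc} and 5.53~\cite{Ovch}, depending on the rates used. As a second test we apply Eq.~(\ref{slow}) to a pulse of $10^{-5}$ free neutrons per baryon at 800 sec. This raises D/H by $0.6\times10^{-5}$, and the full calculation of Ref.~\cite{Kusakabe} finds about $0.7\times10^{-5}$ near that point.

The last two rows of Table~\ref{sbbn} show that the exact solution is close to a physical one. For $0.35\le T_9\le0.65$, where almost all \be7 is made, $\Lambda$ is constant to $\pm3\%$ and the required $x$ lies between 0.16 and 0.19. This is just the source (\ref{source}) with $\tau_X=\tau_n$ and $x\approx0.17$. The two differ in the late tail, and the exact solution would need a negative triton source below $T_9\approx0.23$.

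A somewhat shorter lifetime is preferable, because it suppresses the second term of Eq.~(\ref{Li}). Our benchmark is
\begin{equation}
\tau_X=\tau_n/2\approx440\ {\rm sec},\qquad x=0.2,\qquad S_0=0.20,\quad\mbox{i.e.}\quad r\,\sigma v=1.8\times10^{-34}\,{\rm cm^2},
\label{bench}
\end{equation}
with $v$ in units of the speed of light. Table~\ref{sol} gives the solution of Eqs.~(\ref{n1})--(\ref{slow}). For example, at $T_9=0.4$ the right--hand sides of Eqs.~(\ref{n1}) and (\ref{y1}), multiplied by $10^6K$, are $23.4+120.6-153.0=-9.0$ and $93.5+21.4-125.6=-10.7$. These match the slopes of the tabulated $n_1$ and $y_1$.

Equation~(\ref{slow}) is started from its quasi--static values at $T_9=0.65$. The earlier history is largely erased by deuterium burning. An error of $10^{-6}$ in the starting value of $\Delta d$, more than three times the value itself, changes the final D/H by 0.3\%.

\begin{table}
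\caption{The benchmark (\ref{bench}). All rows except $KA$, $Km$, $K\mu$ and $E$ are in units of $10^{-6}$. The last three rows use $n=\bar n+n_1$, $y=\bar y+y_1$ and $h=\bar h+\Delta h$.}
\label{sol}
\begin{ruledtabular}
\begin{tabular}{lccccccccccc}
$T_9$&0.65&0.60&0.55&0.50&0.45&0.40&0.35&0.30&0.25&0.20&0.15\\ \hline
$KS$&563&476&385&291&199&117&53.9&16.3&2.3&0.06&0\\
$n_1$&3.55&2.96&2.38&1.80&1.25&0.763&0.383&0.142&0.033&0.005&0.001\\
$y_1$&1.50&2.01&2.26&2.22&1.94&1.46&0.911&0.431&0.144&0.038&0.013\\ \hline
$KF_Q$&6.5&6.1&5.9&5.6&5.0&4.0&2.6&1.3&0.3&$-0.1$&0\\
$KF_h$&7.1&10.3&11.1&9.0&5.5&2.0&$-0.2$&$-1.0$&$-0.6$&$-0.15$&0\\
$KA$&22.5&13.5&9.2&6.7&5.0&3.8&2.9&2.2&1.5&1.0&0.6\\
$Km$&2.0&0.96&0.60&0.44&0.37&0.33&0.31&0.29&0.26&0.21&0.14\\
$K\mu$&62&32.7&21.3&14.4&9.6&6.05&3.4&1.65&0.69&0.27&0.08\\
$\Delta d$&0.29&0.40&0.60&0.75&0.84&0.86&0.82&0.74&0.66&0.61&0.58\\
$\Delta h$&0.12&0.22&0.39&0.52&0.57&0.55&0.49&0.41&0.36&0.34&0.34\\ \hline
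$E$&11.3&7.3&4.86&3.06&1.77&0.906&0.396&0.145&0.049&0.016&0.004\\
$k_Bhe^{-E}$&0&0.007&0.060&0.233&0.518&0.693&0.584&0.327&0.127&0.032&0.004\\
$k_Lye^{-L}$&0&0&0&0&0&0.006&0.148&0.546&0.478&0.185&0.050
\end{tabular}
\end{ruledtabular}
\end{table}

The neutron abundance rises by up to a factor of eight. Nevertheless $\Delta d/\bar d<4\%$ and $\Delta h/\bar h<9\%$ throughout, which justifies the expansion. The final shifts are $\Delta d=0.57\times10^{-6}$ and $\Delta h=0.34\times10^{-6}$. The last two rows sum to 2.59 and 1.41, and now $K\int k_7ne^{-L}dT_9=0.064$. Hence $10^{10}\,$\li7/H $=0.78+0.42+0.05=1.25$. Relative to SBBN, our main result is
\begin{equation}
\frac{^7{\rm Li}}{^7{\rm Li}_{\rm SBBN}}=0.27,\qquad
\frac{\rm D}{{\rm D}_{\rm SBBN}}=1.03,\qquad
\frac{^3{\rm He}}{^3{\rm He}_{\rm SBBN}}=1.04 .
\label{main}
\end{equation}
For comparison with recent work we apply these ratios to the SBBN values of Ref.~\cite{Ovch}, whose lithium prediction is the highest of those quoted above. This gives
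\begin{equation}
^7{\rm Li/H}\approx1.5\times10^{-10},\qquad {\rm D/H}\approx2.52\times10^{-5},\qquad ^3{\rm He/H}\approx1.09\times10^{-5}.
\label{scaled}
\end{equation}

We estimate the error from the quadrature and the neglected terms as 10\% in \li7/H and 1\% in D/H. A 10\% change in any one of $k_7$, $k_L$ or $k_p$ moves \li7/H by about $0.1\times10^{-10}$ at most. The margin to the upper limit in (b) is $0.45\times10^{-10}$. With the higher SBBN deuterium of Ref.~\cite{Pisanti} the benchmark would give D/H $\approx2.59\times10^{-5}$. This is 1\% above interval (a), which is less than the nuclear uncertainty of that prediction.

The other light elements are hardly affected. In total about $3\times10^{-4}$ helium nuclei per baryon are broken. They are reassembled unless a neutron decays while free, which happens in fewer than a tenth of the cases. Each decay costs half a \he4 nucleus, so $|\Delta Y_P|<10^{-4}$. The mass--3 fragments carry at most 1 MeV, far below the 7--8 MeV needed to make \li6 on \he4. Thus \li6/H stays near $10^{-14}$, and \li6/\li7 $\sim10^{-4}$. We show below that $N_{\rm eff}$ may remain standard. The benchmark therefore meets (a), (b) and (c). Table~\ref{compare} compares it with earlier solutions.

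\begin{table}
\caption{Comparison with earlier solutions. The rows from Ref.~\cite{Ovch} span the benchmarks in its Table~I.}
\label{compare}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&$10^{10}\,$\li7/H&$10^5\,$D/H&$Y_P$&\li6/\li7\\ \hline
Observed&$1.45\pm0.25$&$2.508\pm0.029$&$0.2458\pm0.0013$&$<0.006$\\
SBBN~\cite{Ovch}&5.53&2.443&0.2471&\\
Stau decay~\cite{JCRR}&$1.5-2.5$&$\gtrsim3.5$&&$0.015-0.15$\\
One decaying particle~\cite{Ovch}&$2.18-2.32$&2.508&$0.2479-0.2484$&$0.05-0.17$\\
Q--ball populations~\cite{Ovch}&$1.52-2.18$&2.508&$0.2476-0.2482$&$0.002-0.015$\\
This work&1.5&2.52&0.2471&$\sim10^{-4}$
\end{tabular}
\end{ruledtabular}
\end{table}

The solution does not need a finely adjusted source. Since $n_1$ and $y_1$ are proportional to $S_0$, Table~\ref{sol} is easily rescaled. For $S_0=0.12$ and $0.30$ the lithium ratio in Eq.~(\ref{main}) is 0.34 and 0.25, and the D excess is about 2\% and 4.5\%. A change of $x$ acts mainly by adding $(x-0.2)S$ to $F_h$. Integrating Eq.~(\ref{slow}) with this term gives final derivatives $\partial d/\partial x\approx1\times10^{-6}$ and $\partial h/\partial x\approx1.8\times10^{-5}$. For $0.1\le x\le0.3$, D/H then moves by less than 1\%, \he3/H stays below $1.35\times10^{-5}$, and the lithium ratio lies between 0.23 and 0.31. With the normalisation of Eq.~(\ref{scaled}), the central values in each of these cases satisfy (a)--(c).

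A suitable $x$ is provided by \he4 itself. A pseudoscalar absorbed at rest can only excite $J^P=0^-$ states. The lowest such level lies at 21.01 MeV, with proton and neutron widths of 0.64 and 0.20 MeV~\cite{TWH}. Thus $x\approx0.24$ on the resonance, falling to zero at 20.58 MeV. The mass of $X$ has to lie in this neighbourhood, which is the one coincidence we assume.

The decay which switches off the source may also produce the dark matter. Let $X\to\chi\chi$ with branching ratio $B_\chi$, where $\chi$ is stable, and let the remaining decays go into invisible radiation. Then $\Omega_\chi/\Omega_b=2B_\chi r\,m_\chi/m_N$, with $m_N$ the nucleon mass. The observed ratio 5.4 requires
\begin{equation}
r=\frac{2.5\ {\rm GeV}}{B_\chi m_\chi}.
\end{equation}
The daughters are born with momentum $p=(m_X^2/4-m_\chi^2)^{1/2}$. The squared scale factor grows as $t$, and the mean decay time is $\tau_X$. Their present root--mean--square velocity is therefore
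\begin{equation}
v_{rms,0}=\frac{p}{m_\chi}\,\frac{T_0}{T(\tau_X)}=1.3\times10^{-3}\,\frac{p}{m_\chi}\ {\rm km/s},
\end{equation}
where $T_0$ is the present photon temperature. For $m_X=21$ MeV and $m_\chi=8$ MeV this is $0.0011$ km/s. The gravitinos of Ref.~\cite{JCRR} have $0.007$ km/s, equivalent to a thermal relic of 3.7 keV. The equivalent mass scales as $v^{-3/4}$, so ours is about 15 keV, well above the Lyman--$\alpha$ limit of 5.7 keV~\cite{Irsic}.

For $B_\chi=1$ this example has $r\approx310$. The relic then never carries more than $10^{-5}$ of the energy density, and $N_{\rm eff}$ is standard. For smaller $B_\chi$ the decay radiation gives
\begin{equation}
\Delta N_{\rm eff}=\frac{\sqrt\pi}{2}\,\frac{(1-B_\chi)\,r\,m_Xn_b}{0.227\,\rho_\gamma}\bigg|_{t=\tau_X}=3.4\times10^{-7}\,(1-B_\chi)\,r,
\end{equation}
so that values up to $r\sim10^5$ are harmless.

Lastly, we estimate the coupling to order of magnitude. None of the results above depends on this estimate. For $X$ at rest, the interaction $(\partial_\mu X/f)\bar N\gamma^\mu\gamma_5N$ reduces to $\dot X\,O/f$, with $O=\sum_i{\boldsymbol\sigma}_i\cdot{\bf p}_i/m_N$. On the peak of a resonance of width $\Gamma$ the golden rule gives
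\begin{equation}
\sigma v=\frac{2m_X\,|\langle0^-|O|0^+\rangle|^2}{\Gamma f^2}.
\end{equation}
Nucleon momenta of 150 MeV suggest a matrix element of about 0.2. Equation~(\ref{bench}) then requires $f\sim2\sqrt r$ TeV, or $40-700$ TeV for the range of $r$ above. Reference~\cite{GPP} needed about 1 TeV. Laboratory production rates scale as $f^{-2}$, and a 21 MeV particle is too heavy to be made in the solar $pp$ chains.

This falls short of a complete model. The visible decays of $X$ have to be suppressed, which may require cancellations in its couplings to photons and electrons. Limits from $K\to\pi X$ and from SN~1987A depend on those couplings and on the flavour structure, and we have not shown that a specific theory passes them. The abundance $r$ is an input, and requires either a low reheating temperature or a depletion mechanism such as those discussed in Ref.~\cite{GPP}. In these respects the particle models of Ref.~\cite{Ovch} are further developed than ours. The daughter $\chi$ is also not the gravitino of Ref.~\cite{JCRR}.

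\section{Summary}

Neutrons injected during BBN overproduce deuterium because each adds one unit to $Q=n+{\rm D}-{}^3{\rm He}$, which only slow reactions can remove. Two--body breakup of \he4 supplies the same neutron exposure and leaves $Q$ unchanged. Within the network (\ref{n})--(\ref{h}) we have determined exactly which breakup sources leave D and \he3 untouched. During \be7 formation they nearly coincide with the source produced by a relic boson living as long as the neutron.

For a relic of lifetime 440 sec, a semi--analytic calculation gives \li7/H $\approx1.5\times10^{-10}$ and D/H $\approx2.52\times10^{-5}$, with essentially standard \he4, \li6 and $N_{\rm eff}$. As in the stau scenario~\cite{JCRR}, a single relic both lowers lithium and may produce the dark matter, but the deuterium excess falls from 40\% or more to 3\%. Unlike the single--particle benchmarks of Ref.~\cite{Ovch}, it reaches the observed \li7 without stellar depletion and respects the \li6 limits. It needs about $10^3$ times less absorption than the mechanism of Ref.~\cite{GPP}. A check with a full BBN code, and a complete model of a hadronically coupled boson near 21 MeV, remain to be done.

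\end{document}
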